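\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bfeta}{\boldsymbol{\eta}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{On the Stationary Navier--Stokes Equations in 2D Outlets with Infinitely Many Sources and Sinks}
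\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the stationary Navier--Stokes equations in a plane domain with one or two outlets to infinity, which may contain infinitely many holes. No symmetry is assumed. The boundary value need not have compact support; it is only bounded in a scale invariant sense. In sector-like outlets we prove that a weak solution exists for all such data, however large. In channel-like and paraboloidal outlets we prove the same if the \emph{mean} absolute flux of the holes along the outlet is below a fixed multiple of the viscosity. Infinitely many individual fluxes, the flux through the outlet and the flow across the walls may all be large. The Dirichlet integral grows no faster than in the known case of symmetric, compactly supported data.
\end{abstract}

\section{Introduction}

This paper is concerned with the boundary value problem
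\begin{equation}\label{NS}
\left\{\begin{aligned}
-\nu\Delta\bu+(\bu\cdot\nabla)\bu+\nabla p&=\bff&&\text{in }\Omega,\\
\dv\bu&=0&&\text{in }\Omega,\\
\bu&=\ba&&\text{on }\partial\Omega
\end{aligned}\right.
\end{equation}
for the velocity $\bu$ and the pressure $p$ of a fluid of viscosity $\nu>0$. The plane domain $\Omega$ lies in the set $\{|x_2|<g(x_1)\}$, has one or two outlets to infinity, and may contain infinitely many holes. Each hole may be a source or a sink, and fluid may pass through the outer walls along their whole length.

In a bounded domain, Leray \cite{Leray} solved \eqref{NS} when the flux of $\ba$ over each boundary component is zero. Korobkov, Pileckas and Russo \cite{KPR} proved that in the plane it suffices that the total flux be zero. A recent preprint of Zhang \cite{Zhang} extends their theorem to Lipschitz domains and data of finite energy.

In domains with outlets, Ladyzhenskaya and Solonnikov \cite{LS} found solutions with $\ba=0$ and arbitrary fluxes through the outlets. Neustupa \cite{Neu} and Kaulakyt\.e and Pileckas \cite{KP} admitted boundary values with small fluxes over the holes. Chipot, Kaulakyt\.e, Pileckas and Xue \cite{CKPX} removed the smallness for one channel-like or paraboloidal outlet. They assumed that the domain and the data are symmetric, that every hole meets the axis, and that $\ba$ has compact support. Their solution satisfies
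\begin{equation}\label{known}
\int_{\Omega\cap\{x_1<t\}}|\nabla\bu|^2dx\le C\Big(1+\int_0^t\frac{dx_1}{g^3(x_1)}\Big).
\end{equation}
Symmetric domains with several outlets are treated in \cite{KX}. Gazzola, Korobkov, Ren and Sperone \cite{GKRS} dispensed with symmetry for $C^2$ junctions of straight channels.

In \cite{CKPX,KX,GKRS} there are finitely many holes, and $\ba\cdot\bn=0$ outside a bounded set. The sources and sinks thus lie in one bounded region, and outside it there is an extension of $\ba$ satisfying the Leray--Hopf inequality. When large sources occur arbitrarily far away, such an extension cannot be expected (see \cite{Tak}).

Here we solve \eqref{NS}, with the estimate \eqref{known}, for infinitely many holes, for boundary values without compact support, and without symmetry (Theorem \ref{main}). The holes are separated and have size comparable to the local width $g$. The boundary value is of order $1/g$, and the flux through the cross sections is bounded. These bounds may be arbitrarily large.
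\begin{itemize}
\item In sector-like outlets there is no further condition.
\item For general $g$ we require that the absolute flux of the holes, averaged over long pieces of the outlet, be at most $c_0\nu$, where $c_0$ depends only on the geometry. This holds for every $\nu$ if the holes with nonzero flux have density zero. Suction and injection through the walls do not enter this condition.
\end{itemize}
We do not know whether the condition on the mean can be dropped in a straight channel; see Remark \ref{open}.

As in \cite{GKRS}, we combine Leray's contradiction argument with the Saint-Venant estimates of \cite{LS}. As in \cite{KPR}, the streamlines of the limit Euler flow are described by the Morse--Sard theorem of \cite{BKK}. The difference is that we argue on finite blocks of the outlet, where the limit flow need not vanish, and we estimate it instead of excluding it. On each closed streamline we use an identity of Prandtl--Batchelor type (see \cite{Bat}, and \cite{GXX} for a rigorous derivation through functions of the stream function). An integrating factor then cancels the work of the sources inside the eddies exactly, and the classical length--area method bounds this factor. The remaining streamlines are controlled by the mean flux or by the change of the width.

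\section{Main Notation and Auxiliary Results}

We write $(y_1,y_2)^\perp=(-y_2,y_1)$ and $\nabla^\perp=(-\partial_2,\partial_1)$. For an open set $O\subset\R^2$, let $J_0^\infty(O)$ be the set of solenoidal fields in $C_0^\infty(O)$, extended by zero. Its closure in $W^{1,2}_{loc}(\R^2)$ is $H_{loc}(O)$. If $O$ is bounded, $H(O)$ is its closure in the norm $\|\nabla\bv\|_{L^2}$, and $H^*(O)$ is the dual space. Every $\bv\in H(O)$ equals $\nabla^\perp\psi$ for a compactly supported $\psi\in W^{2,2}(\R^2)$. This stream function is constant on each component of $\R^2\setminus O$ and zero on the unbounded ones. The vorticity is $\omega=\curl\bv=\Delta\psi$.

Let $g:\R\to(0,\infty)$ be Lipschitz with constant $L\ge1$, and put
\[
S=\{|x_2|<g(x_1)\},\qquad \widehat S=\{|x_2|<2g(x_1)\}.
\]
Set $R_0=0$ and $R_{j+1}=R_j+r_j$ for $j\ge0$, where $r_j$ is the integer power of $2$ in $\big(\frac{g(R_j)}{4L},\frac{g(R_j)}{2L}\big]$. Divide the negative axis in the same way, going to the left. We obtain slabs $W_j=(R_j,R_{j+1})\times\R$, $j\in\mathbb Z$, of width $r_j$, with
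\begin{equation}\label{slab}
Lr_j\le g\le5Lr_j\ \text{ on }[R_j,R_{j+1}],\qquad \tfrac14\le r_{j+1}/r_j\le4 .
\end{equation}
For an interval of integers $I=[k,l]$, let $|I|$ be the number of its elements and put
\[
W_I=(R_k,R_{l+1})\times\R,\qquad Q(I)=\sum_{j\in I}r_j^{-2}.
\]
By \eqref{slab}, $Q(I)$ is comparable to $\int_{R_k}^{R_{l+1}}g^{-3}dx_1$. The letter $c$ denotes positive constants which depend only on $L$ and on the number $\kappa$ in \eqref{holes} below.

For $\psi\in W^{2,2}_{loc}$ vanishing outside $S$ and $\bv=\nabla^\perp\psi$ we put
\[
E_j=\int_{W_j}|\nabla\bv|^2dx,\qquad Z_j=\int_{W_j}\omega^2dx,\qquad E(B)=\sum_{j\in B}E_j .
\]
The Poincar\'e and Sobolev inequalities and scaling give
\begin{equation}\label{poin}
\|\psi\|_{L^\infty(W_j)}+\|\bv\|_{L^2(W_j)}+r_j^{1/2}\|\bv\|_{L^4(W_j)}\le c\,r_jE_j^{1/2}.
\end{equation}

\begin{lem}\label{curl}
There is $\sigma=\sigma(L)>0$ such that, if $0<w_j\le1$ and $|\log(w_{j+1}/w_j)|\le\sigma$ on $I=[k,l]$, then
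\[
\sum_{j\in I}w_jE_j\le2\sum_{j\in I}w_jZ_j+c(E_k+E_l).
\]
\end{lem}

\begin{proof}
Let $w(x_1)$ be piecewise affine, with $w(R_j)=w_j$ for $k<j\le l$ and $w=0$ outside $(R_k,R_{l+1})$. Since $|\nabla\bv|^2-\omega^2=-2\det\nabla\bv$, we have
\[
\int w\,(|\nabla\bv|^2-\omega^2)\,dx=2\int w'\,v_1\partial_2v_2\,dx .
\]
For $k<j<l$ we have $|w-w_j|+r_j|w'|\le c\sigma w_j$ on $W_j$, so by \eqref{poin} this slab contributes at most $c\sigma w_jE_j$ to the right side. The two end slabs contribute at most $c(E_k+E_l)$ to either side. Now take $\sigma$ small.
\end{proof}

\begin{lem}[\cite{BKK}; see also {\cite[Section 2.2]{KPR}}]\label{sard}
Let $\Pi$ be an open rectangle and $\psi\in W^{2,2}(\Pi)$. For almost every $t$, the set $\{x\in\overline\Pi:\psi(x)=t\}$ consists of finitely many disjoint $C^1$ curves. Each is either a Jordan curve in $\Pi$ (a cycle) or a simple arc which meets $\partial\Pi$ exactly at its end points. Along these curves $\psi$ is differentiable, and $\nabla\psi$ is continuous and nonzero.
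\end{lem}

We call these curves \emph{streamlines} and orient them by $\nabla^\perp\psi$. Null sets of levels will be discarded freely. For a family $\cC$ of streamlines, with union $\bigcup\cC$, we write
\[
\int_\cC y(\gamma)\,dt=\int_\R\ \sum_{\gamma\in\cC,\ \psi|_\gamma=t}y(\gamma)\ dt .
\]
Each streamline is the intersection of its level set with a finite union of rational discs. So the streamlines are parametrized by countably many Borel sets of levels, and the families and functions used below are measurable. The coarea formula \cite{MSZ} reads
\begin{equation}\label{coarea}
\int_\cC\Big(\int_\gamma\varphi\,ds\Big)dt=\int_{\bigcup\cC}\varphi\,|\nabla\psi|\,dx .
\end{equation}

\section{Formulation of the Problem}\label{form}

We consider domains
\[
\Omega=D\setminus\bigcup_iG_i,\qquad \Omega(s,t)=\Omega\cap\{s<x_1<t\}.
\]
Here $D\subset S$ is a simply connected domain, and the holes $G_i\subset D$ form a finite or countable family of compact connected sets. Let $z_i$ be the abscissa of a point of $G_i$. We assume that, for some $\kappa\in(0,1)$ and all $i\ne i'$,
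\begin{equation}\label{holes}
\begin{gathered}
\diam G_i\ge\kappa g(z_i),\qquad \dist(G_i,G_{i'})\ge\kappa g(z_i),\\
G_i\text{ meets at most $1/\kappa$ of the sets }\overline W_j .
\end{gathered}
\end{equation}
Then each closed slab meets at most $c$ holes. A domain with one outlet is included by taking $D\subset\{x_1>0\}$ and $g$ even.

\begin{defi}
A field $\bA\in W^{1,2}_{loc}(\widehat S)$ is \emph{admissible} if $\dv\bA=0$ in $\widehat S\setminus\bigcup_iG_i$ and, for some $M$,
\begin{equation}\label{adm}
\int_{W_j\cap\widehat S}\big(|\bA|^2+r_j^2|\nabla\bA|^2\big)dx\le M^2\qquad\text{for all }j .
\end{equation}
\end{defi}

The boundary value will be the trace of an admissible field. Section \ref{ext} constructs $\bA$ from conditions on $\ba$ alone. The flux over the hole $G_i$ is
\[
\F_i=-\int_{G_i}\dv\bA\,dx .
\]
For a Lipschitz hole this is $\int_{\partial G_i}\ba\cdot\bn\,ds$, where $\bn$ is the outer normal of $\Omega$. By \eqref{adm}, $|\F_i|\le cM$ and $\|\bA\|_{L^4(W_j\cap\widehat S)}\le cMr_j^{-1/2}$.

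We require one of the following two conditions. The constants $c_0,c_1>0$ depend only on $L$ and $\kappa$, and are fixed in Section \ref{end}.
\begin{itemize}
\item[(i)] \emph{The width changes quickly.} There is $N\ge2$ such that
\[
\max_{[s,t]}g\ge N^{c_1(1+M/\nu)}\min_{[s,t]}g\qquad\text{whenever}\quad\int_s^t\frac{dx_1}{g}\ge N .
\]
\item[(ii)] \emph{The mean flux of the holes is small.} For all $s<t$,
\[
\sum_{s\le z_i<t}|\F_i|\le c_0\,\nu\int_s^t\frac{dx_1}{g}+M .
\]
\end{itemize}

\begin{remark}\label{sector}
Call the outlets \emph{sector-like} if $g(t)\ge\varepsilon(1+|t|)$ for some $\varepsilon>0$. Then $\int_s^tg^{-1}dx_1\ge N$ implies $\max_{[s,t]}g\ge C^{-1}e^{\varepsilon N/2}\min_{[s,t]}g$, with $C$ depending only on $g$. Hence (i) holds \emph{for all $M$ and $\nu$}. Condition (i) also holds in the chain of chambers $g(t)=\varepsilon+\dist(t,\mathbb Z)$, if $\varepsilon$ is small in terms of $M/\nu$ and $\kappa$.

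In (ii) the number $M$ is arbitrary. For example, in the strip $g=1$, sources and sinks of any strength $\F$ may alternate forever at mutual distance at least $|\F|/(c_0\nu)$. If the distances tend to infinity, then (ii) holds for all $\F$ and $\nu$.
\end{remark}

Finally, we assume that
\begin{equation}\label{G}
g^{-2}(t)=o\Big(1+\Big|\int_0^tg^{-3}dx_1\Big|\Big)\qquad\text{as }|t|\to\infty .
\end{equation}
This holds if $\inf g>0$ or if $g'\to0$, and in particular if $\int g^{-3}dx_1<\infty$. Its discrete form is also used in \cite[Section 5]{CKPX}, in the course of the proof of the existence theorem.

We have three tasks: to construct an admissible extension, to find a substitute for the Leray--Hopf inequality, and to deduce the existence theorem.

\section{Construction of the Extension}\label{ext}

\begin{lem}\label{extension}
Let $\partial\Omega$ be locally Lipschitz and $\ba\in W^{1/2,2}_{loc}(\partial\Omega)$. Then $\ba$ is the trace of an admissible field in each of the following cases.
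\begin{itemize}
\item[(a)] $\{x_1>R_*,\,|x_2|<\varepsilon g(x_1)\}\subset D\subset\{x_1>0\}$ for some $R_*,\varepsilon>0$, the boundary $\partial D$ is connected, there are finitely many holes, and $\ba$ has compact support.
\item[(b)] Outside a bounded set, $D$ coincides with $S$ or with $S\cap\{x_1>0\}$. The sets $G_i/g(z_i)$ are uniformly Lipschitz, and $\dist(G_i,\partial D)\ge\kappa g(z_i)$. After the dilation $x\mapsto x/r_j$, the field $r_j\ba$ is bounded in $W^{1/2,2}$, uniformly for large $|j|$, on $\partial D\cap W_{[j-1,j+1]}$ and on the boundary of each hole meeting $W_j$. Moreover,
\begin{equation}\label{cross}
\sup_{s<t}\Big|\int_{\partial\Omega\cap\{s<x_1<t\}}\ba\cdot\bn\,ds\Big|<\infty .
\end{equation}
\end{itemize}
If there are two outlets, the flux through one cross section can be prescribed arbitrarily.
\end{lem}

\begin{proof}
We use the standard trace theorem (see \cite{Lad} and \cite[Section 2]{CKPX}). Let $\mathbf c\in W^{1/2,2}$ on a compact Lipschitz curve, and let $P$ be a single-valued primitive of $-\mathbf c^\perp\cdot dx$ along the curve. Then there is $\Psi\in W^{2,2}(\R^2)$ with $\Psi=P$ and $\nabla^\perp\Psi=\mathbf c$ on the curve, whose norm is controlled by $\|\mathbf c\|_{W^{1/2,2}}+\max|P|$.

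Let $b_i$ be a standard bump function with integral $-\int_{\partial G_i}\ba\cdot\bn\,ds$, supported in a disc in $G_i$ of radius comparable to $g(z_i)$. The field
\[
\bb(x)=\Big(0,\ \sum_i\int_{-\infty}^{x_2}b_i(x_1,y)\,dy\Big)
\]
is admissible and has the same flux as $\ba$ over every hole. Let $P$ be a primitive of $-(\ba-\bb)^\perp\cdot dx$ along $\partial D$. With two outlets, $\partial D$ has two components, and the two constants of integration fix the flux through a cross section.

We choose functions $\Psi_j$ with $\Psi_j=P$ and $\nabla^\perp\Psi_j=\ba-\bb$ on $\partial D\cap W_{[j-1,j+1]}$, and constants $\pi_j$ with $\sup_j|\pi_{j+1}-\pi_j|<\infty$, such that the dilated functions $\Psi_j-\pi_j$ are bounded in $W^{2,2}$ on the dilated sets $\widehat S\cap W_{[j-1,j+1]}$. Only large $|j|$ need attention.

In case (a), $P$ equals constants $P_\pm$ on the far parts of the upper and lower wall. We take $\Psi_j=P_-+(P_+-P_-)\zeta(x_2/r_j)$, where $\zeta$ is smooth and passes from $0$ to $1$ in a small neighbourhood of the origin. In case (b), $P$ has bounded oscillation on each wall in $W_{[j-1,j+1]}$. By \eqref{cross}, its values on the two walls differ by a bounded amount. So the trace theorem gives $\Psi_j$.

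Let $\xi_j(x_1)$ be a partition of unity subordinate to the sets $W_{[j-1,j+1]}$, with $r_j|\xi_j'|+r_j^2|\xi_j''|\le c$. Since $\sum\xi_j'=0$, the field $\bA'=\bb+\nabla^\perp\sum_j\xi_j\Psi_j$ is admissible and equals $\ba$ on $\partial D$. The flux of $\ba-\bA'$ over each hole is zero. Hence $\ba-\bA'=\nabla^\perp\widetilde\Psi_i$ on $\partial G_i$, where $\widetilde\Psi_i$ is supported near $G_i$, away from the rest of $\partial\Omega$, and is uniformly bounded in $W^{2,2}$ after dilation. We put $\bA=\bA'+\sum_i\nabla^\perp\widetilde\Psi_i$.
\end{proof}

\section{A Substitute for the Leray--Hopf Inequality}

Let $\Omega_R=\Omega(-R,R)$ and $\bh\in H^*(\Omega_R)$. We consider fields $\bv=\nabla^\perp\psi\in H(\Omega_R)$ such that
\begin{equation}\label{weak}
\nu\int\nabla\bv:\nabla\bfeta\,dx+\int\big((\bv\cdot\nabla)\bv+(\bA\cdot\nabla)\bv+(\bv\cdot\nabla)\bA\big)\cdot\bfeta\,dx=\langle\bh,\bfeta\rangle
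\end{equation}
for all $\bfeta\in H(\Omega_R)$. Write $\bfeta=\nabla^\perp\phi$ and use $(\mathbf w\cdot\nabla)\mathbf w=\frac12\nabla|\mathbf w|^2+(\curl\mathbf w)\mathbf w^\perp$. Then \eqref{weak} becomes
\begin{equation}\label{stream}
\int\big(\nu\omega\Delta\phi+\omega\bA\cdot\nabla\phi+(\omega+\curl\bA)\,\bv\cdot\nabla\phi\big)dx=\langle\bh,\nabla^\perp\phi\rangle .
\end{equation}
Let $\|\bh\|_I$ be the norm of $\bh$ in $H^*(\Omega_R\cap W_I)$, and put
\[
P_j=\int_{W_j}\omega\bA\cdot\nabla\psi\,dx .
\]
By \eqref{poin} and \eqref{adm},
\begin{equation}\label{Pj}
\int_{W_j}|\omega\bA\cdot\nabla\psi|\,dx\le cME_j .
\end{equation}

\begin{prop}\label{block}
Assume {\rm(i)} or {\rm(ii)}. There are an integer $n$ and numbers $\alpha,\beta,\Lambda>0$, depending only on $\nu,L,\kappa,M$ and, in case {\rm(i)}, on $N$, with the following property. For every solution of \eqref{weak} and every $I=[k,l]$ with $n<l-k<3n$ there is a set $B\subset I$ such that $|B|\le n/4$ and
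\begin{equation}\label{blockineq}
\sum_{j=k}^{l-1}(\nu Z_j+P_j)\ge\alpha E(I)+\beta\Big(E(I\setminus B)-\frac n4(E_k+E_l)\Big)-\Lambda\big(\|\bh\|_I^2+r_k^{-2}\big).
\end{equation}
\end{prop}

The proof occupies the rest of this section. The numbers $n,\alpha,\beta$ are specified in Section \ref{end}, in terms of the listed parameters only.

\subsection{The Limit Flow}

Suppose that no $\Lambda$ has the required property. Then for each $m\in\mathbb N$ there are data, an interval and a solution $\psi^m$ for which \eqref{blockineq} with $\Lambda=m$ fails for all $B$ with $|B|\le n/4$.

Replace $\psi^m(x)$ by $\psi^m(R_k\mathbf e_1+r_kx)$ and $\bA^m(x)$ by $r_k\bA^m(R_k\mathbf e_1+r_kx)$, and transform the domain, the slabs and $\bh^m$ accordingly. This preserves $\nu,L,\kappa,M$ and the fluxes, and multiplies every term of \eqref{blockineq} by $r_k^2$. So we may assume $R_k=0$ and $r_k=1$. Only finitely many arrangements of slabs are then possible. After renumbering and passing to a subsequence, $I$ and the slabs in $W=W_I$ do not depend on $m$.

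Let $J_m^2$ be the value of $E(I)$ for $\psi^m$. By \eqref{Pj}, the failure of \eqref{blockineq} gives $m(\|\bh^m\|_I^2+1)\le CJ_m^2$. Hence $J_m\to\infty$ and $\|\bh^m\|_I/J_m\to0$. Put $\hat\psi^m=\psi^m/J_m$. Along a subsequence the following limits exist.
\begin{itemize}
\item $g^m\to g$ locally uniformly, and $\bA^m\to\bA$ weakly in $W^{1,2}$ and strongly in $L^4$ on $W\cap\{|x_2|<\frac74g\}$.
\item $\hat\psi^m\to\psi$ weakly in $W^{2,2}(W)$, strongly in $W^{1,4}(W)$, and uniformly. The limit vanishes for $|x_2|\ge g(x_1)$. The measures $|\Delta\hat\psi^m|^2dx$ converge weakly to a measure $\mu$ on $\overline W$.
\item The number of holes meeting $\overline W$ is constant, and so is, for each of them, the index $j$ with $R_j\le z_i^m<R_{j+1}$. These holes converge in the Hausdorff metric to compact connected sets $G_i$. The constant values of $\hat\psi^m$ on them converge to numbers $t_i$, and $\psi=t_i$ on $G_i\cap W$.
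\item $1_{G_i^m}\dv\bA^m\to d_i$ weakly in $L^2$. Here $d_i$ is supported in $G_i$, $\|d_i\|_{L^1}\le cM$, $\dv\bA=\sum d_i$, and $\F_i:=\lim\F_i^m=-\int d_i\,dx$.
\end{itemize}
From now on $\bv=\nabla^\perp\psi$ and $\omega=\Delta\psi$, while $E_j,Z_j,P_j$ denote the \emph{limits} of the corresponding quantities for $\hat\psi^m$. Thus
\[
E(I)=1,\qquad\int_{W_j}|\nabla\bv|^2dx\le E_j,\qquad P_j=\int_{W_j}\omega\bA\cdot\nabla\psi\,dx ,
\]
and \eqref{poin}, \eqref{Pj} and Lemma \ref{curl} remain valid. We get a contradiction once we find $B\subset I$ with $|B|\le n/4$ and
\begin{equation}\label{goal}
\cN:=\sum_{j=k}^{l-1}(\nu Z_j+P_j)\ge2\alpha E(I)+\beta\Big(E(I\setminus B)-\frac n4(E_k+E_l)\Big).
\end{equation}

Apply Lemma \ref{sard} to $\psi$ in $W\cap\{|x_2|<Y\}$ with $Y$ large, and discard the levels $0$ and $t_i$. The streamlines then lie in $S$ and avoid the holes in $W$. For a cycle $\gamma$, let $K_\gamma$ be its interior, let $\epsilon_\gamma=\pm1$ be the sign of the outer normal derivative of $\psi$ on $\gamma$, and put $\Gamma_\gamma=\int_\gamma|\bv|\,ds$. We also introduce the finite signed measure
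\[
\tilde\mu=\nu\mu+\omega\bA\cdot\nabla\psi\,dx .
\]

\begin{lem}\label{PB}
For almost every level, $\omega$ equals a constant $\omega_\gamma$ almost everywhere on each streamline $\gamma$, and each cycle satisfies
\begin{equation}\label{PBid}
\tilde\mu(K_\gamma)=\nu\,\epsilon_\gamma\,\omega_\gamma\,\Gamma_\gamma .
\end{equation}
\end{lem}

\begin{proof}
Let $\varphi\in C_0^\infty(W)$, and let $\zeta\in C_0^\infty(\R)$ vanish near $0$ and near all $t_i$. For large $m$, the function $\phi=\varphi\,\zeta(\hat\psi^m)$ has compact support in the part of the $m$-th truncated domain which lies in $W$. It is bounded in $W^{2,2}$. Insert it in \eqref{stream}, divide by $J_m^2$ and let $m\to\infty$. Since $\nabla^\perp\hat\psi^m\cdot\nabla\zeta(\hat\psi^m)=0$, we get
\[
\int\zeta(\psi)\,\omega\,\bv\cdot\nabla\varphi\,dx=0 .
\]
By \eqref{coarea}, $\int_{\{\psi=t\}}\omega\,\partial_s\varphi\,ds=0$ for almost every $t$. Letting $\varphi$ run through a countable set which is dense in $C_0^1(W)$, we obtain the first assertion.

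Next take two nested polygonal Jordan curves in $W$ with rational vertices. Let $U$ be the open ring between them and $V$ the closed region bounded by the inner one. Let $T$ be an open interval with rational ends such that $\psi<\inf T$ on the inner curve and $\psi>\sup T$ on the outer one. For $\zeta\in C_0^\infty(T)$ with $\int\zeta=1$, let $X$ satisfy $X''=-\zeta$ and vanish to the right of $T$. To the left of $T$ we have $X(s)=s-s_0$ with a constant $s_0$. Put
\[
\phi=\hat\psi^m-s_0\ \text{ in }V,\qquad \phi=X(\hat\psi^m)\ \text{ in }U,\qquad\phi=0\ \text{ elsewhere}.
\]
For large $m$ this is a test function in \eqref{stream}, supported in $W$ and bounded in $W^{2,2}$. Indeed, apply the same formula to smooth stream functions approximating $\hat\psi^m$. The result is smooth, and its gradient is a pointwise multiple of theirs.

The term with $\bv\cdot\nabla\phi$ in \eqref{stream} now vanishes identically. Dividing by $J_m$ and letting $m\to\infty$, we find
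\[
\tilde\mu(V)+\int_UX'(\psi)\,d\tilde\mu=\nu\int_U\zeta(\psi)\,\omega\,|\nabla\psi|^2dx .
\]
Here $X'(s)=\int_s^\infty\zeta\,dt$, and $\zeta$ is arbitrary. Hence, for almost every $t\in T$,
\[
\tilde\mu\big(V\cup\{x\in U:\psi(x)<t\}\big)=\nu\int_{U\cap\{\psi=t\}}\omega\,|\nabla\psi|\,ds .
\]
There are countably many pairs $(U,T)$, so one null set of levels serves for all of them. A cycle $\gamma$ of level $t$ with $\epsilon_\gamma=1$ equals $U\cap\{\psi=t\}$ for some pair with $t\in T$, and then the last identity is \eqref{PBid}. The case $\epsilon_\gamma=-1$ is the same, with the two sides of $T$ interchanged.
\end{proof}

We change $\omega$ on a null set so that $\omega=\omega_\gamma$ everywhere on each $\gamma$. By \eqref{poin} we can choose $s_j\in(R_j,R_{j+1})$, for $j=k$ and $j=l$, such that $\psi(s_j,\cdot)\in C^1$ and
\[
\int_\R|\omega\,\partial_2\psi|(s_j,x_2)\,dx_2\le cE_j .
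\]
From now on, streamlines are those of $\psi$ in the smaller slab $W'=(s_k,s_l)\times\R$. Every arc ends on the lines $x_1=s_k$ or $x_1=s_l$. So the one-dimensional area formula gives
\begin{equation}\label{arcs}
\int_{\rm arcs}|\omega_\gamma|\,dt\le c(E_k+E_l).
\end{equation}

For a streamline $\gamma$ put
\[
I_\gamma=\{j:\gamma\cap W_j\neq\emptyset\},\qquad N_\gamma=|I_\gamma|,\qquad
\Phi_\gamma=\int_\gamma\bA\cdot\frac{\nabla\psi}{|\nabla\psi|}\,ds=\int_\gamma\bA^\perp\cdot dx .
\]
By \eqref{coarea}, the integral of $\omega\bA\cdot\nabla\psi$ over $\bigcup\cC$ equals $\int_\cC\omega_\gamma\Phi_\gamma\,dt$. For $I'\subset I$, let $\Sigma(I')$ be the sum of $|\F_i|$ over the holes with $R_j\le z_i^m<R_{j+1}$ for some $j\in I'$. Then $\Sigma(I')\le cM|I'|$. A hole lies either inside or outside a given cycle. Hence for cycles
\begin{equation}\label{fluxcycle}
\Phi_\gamma=-\epsilon_\gamma\F_\gamma,\qquad\text{where}\quad\F_\gamma=\sum_{G_i\subset K_\gamma}\F_i,\qquad|\F_\gamma|\le\Sigma(I_\gamma).
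\end{equation}

For an arc, put $e_\gamma=1$ if it runs from $x_1=s_k$ to $x_1=s_l$, put $e_\gamma=-1$ if it runs the other way, and $e_\gamma=0$ if both ends lie on one line. Let $\Phi_*$ be the integral of $\bA^\perp\cdot dx$ along the curve $x_2=-\frac32g(x_1)$ from $s_k$ to $s_l$. Then
\begin{equation}\label{fluxarc}
|\Phi_\gamma-e_\gamma\Phi_*|\le\Sigma(I_\gamma)+cM,\qquad|\Phi_*|\le cM|I| .
\end{equation}
To see this, close $\gamma$ to a Jordan curve: by one vertical segment if $e_\gamma=0$, and otherwise by two vertical segments and the curve $x_2=-\frac32g$. By \eqref{adm} and the trace inequality, $\int|\bA|\,ds\le cM$ on each segment and on each part of that curve within one slab. Now apply the divergence theorem. At most $c$ holes meet the two vertical lines, and they contribute at most $cM$. Every other hole contributes $\pm\F_i$ if it is enclosed and nothing otherwise.

In particular, $|\Phi_\gamma|\le cMN_\gamma$ for all streamlines.

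\subsection{Closed Streamlines}

Let $\cG$ be the family of cycles which enclose at least one hole. On cycles we use the measure $d\rho=dt/\Gamma_\gamma$.

\begin{lem}\label{area}
For all $j\in I$ and all integers $q\ge1$,
\[
\rho\{\gamma\in\cG:\ j\in I_\gamma,\ N_\gamma\ge q\}\le\frac cq,\qquad\int_\cG N_\gamma^2\,d\rho\le c|I| .
\]
Moreover, the length of $\gamma$ is $\rho$-integrable over $\cG$.
\end{lem}

\begin{proof}
For any interval $I'\subset I$, the Cauchy--Schwarz inequality and \eqref{coarea} give
\begin{equation}\label{LA}
\int_\cG\Big(\int_{\gamma\cap W_{I'}}\frac{ds}g\Big)^2d\rho\le\int_\cG\int_{\gamma\cap W_{I'}}\frac{ds}{g^2|\bv|}\,dt\le\int_{S\cap W_{I'}}\frac{dx}{g^2}\le2|I'| .
\end{equation}
A streamline crosses $N_\gamma-2$ slabs from side to side, and each crossing adds at least $1/(5L)$ to $\int ds/g$. If $\gamma\in\cG$ and $N_\gamma\le2$, then $\int_\gamma ds/g\ge1/c$, by the bound on the diameter of the enclosed hole. Thus $\int_\gamma ds/g\ge N_\gamma/c$ on $\cG$, and \eqref{LA} with $I'=I$ gives the second estimate. In particular $\rho(\cG)<\infty$, and the last assertion follows from \eqref{LA}.

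For the first estimate take $I'=I\cap[j-q-1,j+q+1]$. A cycle of the given family either lies in $W_{I'}$ or crosses $q$ of its slabs. In both cases $\int_{\gamma\cap W_{I'}}ds/g\ge q/c$.
\end{proof}

\begin{lem}\label{factor}
Let $1\le N_*\le\infty$, let $\cC$ be the family of cycles with $N_\gamma\le N_*$, and put
\[
\ell_j=\frac1\nu\int_{\{\gamma\in\cC:\ j\in I_\gamma\}}|\F_\gamma|\,d\rho .
\]
If $0<w_j\le e^{-\ell_j}$ and $|\log(w_{j+1}/w_j)|\le\sigma$ on $I$, then
\begin{equation}\label{net}
\cN\ge\frac\nu2\sum_{j\in I}w_jE_j-c(\nu+M)(E_k+E_l)-\Big|\int_{\gamma\notin\cC}\omega_\gamma\Phi_\gamma\,dt\Big| .
\end{equation}
\end{lem}

\begin{proof}
For a bounded measurable function $y$ on $\cC$ put
\[
\ell[y](x)=\frac1\nu\int_\cC y(\gamma)\,\F_\gamma\,1_{K_\gamma}(x)\,d\rho,\qquad\ell=\ell[1].
\]
Only cycles of $\cG$ contribute, and $\rho(\cG)<\infty$. A given point lies on at most one streamline, so $\ell[y]$ is continuous by dominated convergence. It has compact support. It is constant on each streamline, because different streamlines are disjoint. It vanishes on the streamlines not in $\cC$, because a streamline which meets $K_\gamma$ for some $\gamma\in\cC$ itself belongs to $\cC$.

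The divergence theorem in $K_\gamma$, formula \eqref{coarea} and the last assertion of Lemma \ref{area} show that $\ell[y]\in W^{1,1}$, with
\[
\nabla\ell[y]=-\frac{y(\gamma)\,\F_\gamma\,\epsilon_\gamma}{\nu\,\Gamma_\gamma}\,\nabla\psi\ \text{ on }\gamma\in\cC,\qquad\nabla\ell[y]=0\ \text{ outside }\textstyle\bigcup\cC .
\]
Our integrating factor is $\theta=e^{-\ell}$. We have $\nabla\ell[\theta]=\theta\nabla\ell=\nabla(1-\theta)$, and therefore $1-\theta=\ell[\theta]$ everywhere. By Fubini's theorem, \eqref{PBid} and \eqref{fluxcycle},
\[
\int(1-\theta)\,d\tilde\mu=\frac1\nu\int_\cC\theta\,\F_\gamma\,\tilde\mu(K_\gamma)\,d\rho=-\int_\cC\theta\,\omega_\gamma\Phi_\gamma\,dt .
\]
By the definition of $\tilde\mu$, the left side equals $\nu\int(1-\theta)\,d\mu+\int_\cC(1-\theta)\,\omega_\gamma\Phi_\gamma\,dt$. Hence
\begin{equation}\label{exact}
\int_\cC\omega_\gamma\Phi_\gamma\,dt=-\nu\int(1-\theta)\,d\mu .
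\end{equation}
On $W_j$ we have $\ell\le\ell_j$, so $\theta\ge w_j$. Since $\theta$ is continuous,
\[
\int(1-\theta)\,d\mu=\lim_{m\to\infty}\int_W(1-\theta)|\Delta\hat\psi^m|^2dx\le\sum_{j\in I}(1-w_j)Z_j .
\]
By \eqref{Pj}, $\sum_{j=k}^{l-1}P_j$ differs from $\int_{W'}\omega\bA\cdot\nabla\psi\,dx$ by at most $cM(E_k+E_l)$. Also $Z_l\le2E_l$. This proves \eqref{net} with $\nu\sum w_jZ_j$ as the first term on the right. It remains to apply Lemma \ref{curl}.
\end{proof}

\subsection{Long Streamlines}

Put $\delta=\int_{\rm arcs}e_\gamma\omega_\gamma\,dt$. By \eqref{fluxarc}, the flow from one wall to the other enters \eqref{net} through the product $\delta\Phi_*$.

\begin{lem}\label{long}
{\rm(a)} Let $k<j,j'<l$, and let $\cC_{jj'}$ be the family of streamlines which cross both $W_j$ and $W_{j'}$ from side to side. Then
\[
\int_{\cC_{jj'}}|\omega_\gamma|\,dt\le c\,(r_{j'}/r_j)^{1/2}(E_j+E_{j'}).
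\]
{\rm(b)} If $E_j\le\mathcal E$ for $q\ge2$ indices $j$ with $k<j<l$, then $|\delta|\le c\,q^{-1/3}\mathcal E$.
\end{lem}

\begin{proof}
(a) On these streamlines $|\psi|\le\tau:=\sup_{W_{j'}}|\psi|\le c\,r_{j'}E_{j'}^{1/2}$. Let $\psi_\tau$ be the truncation of $\psi$ at the levels $\pm\tau$. Integration by parts in $x_2$ gives
\[
\int_{W_j\cap\{|\psi|\le\tau\}}|\partial_2\psi|^2dx=-\int_{W_j}\psi_\tau\,\partial_2^2\psi\,dx\le c\,\tau r_jE_j^{1/2}.
\]
Each streamline of the family satisfies $\int_{\gamma\cap W_j}|dx_1|\ge r_j$, and $|dx_1|=|\partial_2\psi|\,ds/|\nabla\psi|$. So by \eqref{coarea},
\[
r_j\int_{\cC_{jj'}}|\omega_\gamma|\,dt\le\int_{W_j\cap\{|\psi|\le\tau\}}|\omega\,\partial_2\psi|\,dx\le c\,(r_jr_{j'})^{1/2}E_j^{3/4}E_{j'}^{1/4}.
\]

(b) Let $\varrho\le1$ be the ratio of the smallest to the largest $r_j$ among the $q$ indices. Arcs with $e_\gamma\neq0$ cross all these slabs, so (a) gives $|\delta|\le c\varrho^{1/2}\mathcal E$.

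On the other hand, for $\varphi\in C_0^\infty(s_k,s_l)$,
\[
\int\omega v_1\varphi(x_1)\,dx=\int\omega_\gamma\Big(\int_\gamma\varphi\,dx_1\Big)dt=\delta\int\varphi\,dx_1 .
\]
Since $\omega v_1=\partial_1(v_1v_2)+\frac12\partial_2(v_2^2-v_1^2)$, the function $x_1\mapsto\int v_1v_2\,dx_2$ is affine on $(s_k,s_l)$ with slope $\delta$. By \eqref{poin}, its value at the midpoint of $(R_j,R_{j+1})$ is at most $cr_jE_j$ in modulus. The midpoints of the two extreme slabs among the $q$ are at least $(q-1)\min r_j$ apart. Hence $|\delta|\le c\mathcal E/(q\varrho)$. The two bounds together give $|\delta|^3\le c\,\mathcal E^3/q$.
\end{proof}

\subsection{End of the Proof of Proposition \ref{block}}\label{end}

\emph{Case} (i). Put $N'=\lceil5LN\rceil$. By \eqref{slab} and (i), any $N'$ consecutive indices contain $j,j'$ with $r_{j'}/r_j\le5N^{-c_1(1+M/\nu)}$. We apply Lemma \ref{factor} with $N_*=N'+1$. Since $|\F_\gamma|\le cMN_\gamma$, Lemma \ref{area} gives
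\[
\ell_j\le\frac{cM}\nu\sum_{q=1}^{N_*}\frac1q\le\frac{cM}\nu\log N .
\]
So we may take all $w_j$ equal to $w=N^{-cM/\nu}$.

By \eqref{arcs}, the arcs with $N_\gamma\le N_*$ contribute at most $cMN(E_k+E_l)$ to the last term of \eqref{net}. Now let $N_\gamma>N_*$. The number of intervals $I'\subset[k+1,l-1]$ with $|I'|=N'$, all of whose slabs are crossed by $\gamma$, is at least $N_\gamma-N_*\ge N_\gamma/(N_*+1)$. So Lemma \ref{long}(a) yields
\[
\int_{N_\gamma>N_*}|\omega_\gamma\Phi_\gamma|\,dt\le cMN\sum_{I'}N^{-c_1(1+M/\nu)/2}E(I')\le cMN^{2-c_1(1+M/\nu)/2}E(I).
\]
As $N\ge2$, the right side is at most $\frac\nu4wE(I)$ if $c_1=c_1(L,\kappa)$ is large. Therefore
\[
\cN\ge\frac\nu4\,wE(I)-c(\nu+MN)(E_k+E_l).
\]
This gives \eqref{goal} with $B=\emptyset$, $\alpha=\beta=\nu w/12$ and $n\ge4c(\nu+MN)/\beta$.

\medskip
\emph{Case} (ii). Let $c_0\le1$, $\tau=\sqrt{c_0}$ and $n\ge\max\{8,M/(c_0\nu)\}$. Since $|I|\le3n$, condition (ii) and \eqref{slab} give $\Sigma(I)\le4c_0\nu n$. We apply Lemma \ref{factor} with $N_*=\infty$ and
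\[
w_j=\exp\Big(-\max_{j'\in I}\big(\ell_{j'}-\sigma|j-j'|\big)\Big),\qquad B=\{j\in I:\ w_j<e^{-2}\}.
\]
By Lemma \ref{area}, $\ell_j\le c\Sigma(I)/\nu\le cn$. So $w_j\ge e^{-cn}$ for all $j$.

We claim that $|B|\le c\tau n$. Call an interval $I'\subset I$ \emph{heavy} if $\Sigma(I')>\tau\nu|I'|$. The union $\mathcal H$ of the heavy intervals is covered by a subfamily in which each index occurs at most twice. Hence $|\mathcal H|\le2\Sigma(I)/(\tau\nu)\le8\tau n$. Write $\ell_j=\ell_j'+\ell_j''$, where $\ell_j''$ comes from the cycles for which $I_\gamma$ is heavy. By \eqref{fluxcycle} and Lemma \ref{area},
\[
\sum_j\ell_j'\le\tau\int_\cG N_\gamma^2\,d\rho\le c\tau n .
\]
Also $\ell_j''=0$ outside $\mathcal H$, and $\ell_j''\le c\Sigma(I')/\nu$ on each maximal interval $I'$ of $\mathcal H$.

If $j\in B$, then for some $j'$ one of the numbers $\ell'_{j'}$, $\ell''_{j'}$ exceeds $1+\sigma|j-j'|/2$. For a given $j'$, the first possibility occurs for at most $c\ell'_{j'}$ indices $j$. For $j'$ in a given maximal interval $I'$, the second occurs for at most $|I'|+c\Sigma(I')/\nu$ indices $j$. Summation proves the claim. Thus $|B|\le n/4$ if $c_0$ is small.

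By \eqref{arcs} and \eqref{fluxarc}, the last term of \eqref{net} is at most
\[
c\,(\Sigma(I)+M)(E_k+E_l)+cMn|\delta| .
\]
At least $3n/4$ indices strictly between $k$ and $l$ lie outside $B$, and at least $n/2$ of them satisfy $E_j\le4E(I\setminus B)/n$. So Lemma \ref{long}(b) gives $n|\delta|\le cn^{-1/3}E(I\setminus B)$. Since $4e^2<30$, we conclude from \eqref{net} that
\[
\cN\ge\frac\nu4e^{-cn}E(I)+\Big(\frac\nu{30}-cMn^{-1/3}\Big)E(I\setminus B)-c\,(c_0\nu n+\nu+M)(E_k+E_l).
\]
Put $\beta=\nu/60$. Decrease $c_0=c_0(L,\kappa)$ so that $cc_0\nu\le\beta/8$. Then take $n$ so large that $cMn^{-1/3}\le\beta$ and $c(\nu+M)\le\beta n/8$. We obtain \eqref{goal} with $\alpha=\nu e^{-cn}/8$. This proves Proposition \ref{block}. \qed

\section{Existence Theorem}

\begin{defi}
Let $\bA$ be admissible. A \emph{weak solution} of \eqref{NS} is a field $\bu=\bA+\bv$ with $\bv\in H_{loc}(\Omega)$ such that
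\begin{equation}\label{ws}
\nu\int_\Omega\nabla\bu:\nabla\bfeta\,dx-\int_\Omega(\bu\cdot\nabla)\bfeta\cdot\bu\,dx=\langle\bff,\bfeta\rangle\qquad\forall\bfeta\in J_0^\infty(\Omega).
\end{equation}
\end{defi}

Such a field is solenoidal. It has the same trace as $\bA$ on Lipschitz parts of $\partial\Omega$, and the same flux as $\bA$ through the cross sections.

\begin{theo}\label{main}
Let $\Omega$ be a domain as in Section \ref{form}, satisfying \eqref{holes} and \eqref{G}. Let $\bA$ be admissible, and let
\[
\|\bff\|_*=\sup_{s<0<t}\Big(1+\int_s^t\frac{dx_1}{g^3}\Big)^{-1/2}\|\bff\|_{H^*(\Omega(s,t))}<\infty .
\]
If {\rm(i)} or {\rm(ii)} holds, then \eqref{NS} has a weak solution such that
\begin{equation}\label{est}
\int_{\Omega(s,t)}|\nabla\bu|^2dx\le C\Big(1+\int_s^t\frac{dx_1}{g^3}\Big)\qquad\text{for all }s<0<t,
\end{equation}
with $C$ independent of $s$ and $t$. In particular, in sector-like outlets there is a solution with finite Dirichlet integral for every $\nu>0$, every admissible $\bA$ and every such $\bff$.

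If, in addition to {\rm(i)} or {\rm(ii)}, we have $0<\inf g\le\sup g<\infty$ and $\|\bff\|^2_{H^*(\Omega(s,t))}\le C(1+t-s)$ for all $s<t$, then the solution also satisfies
\begin{equation}\label{uloc}
\sup_t\int_{\Omega(t,t+1)}|\nabla\bu|^2dx<\infty .
\end{equation}
\end{theo}

\begin{remark}
The domains and boundary values of \cite{CKPX} are covered by Lemma \ref{extension}(a), after a translation and a change of $g$ on a bounded interval. They satisfy (ii) with $M\ge\sum|\F_i|$. Symmetry, the position of the holes and bounds on $g''$ play no role. The outlet need not fill $S$, even when $\int g^{-3}dx_1=\infty$. If $\Omega$, $\bA$ and $\bff$ are symmetric, the fixed point argument below can be run among symmetric fields and gives a symmetric solution.
\end{remark}

We first turn Proposition \ref{block} into an inequality of Saint-Venant type.

\begin{lem}\label{SV}
Assume {\rm(i)} or {\rm(ii)}. There are an integer $d$ and a constant $C$, depending on the same parameters as $\Lambda$, with the following property. Let $I$ be a finite interval of integers, let $I^-$ and $I^+$ be the $d$ indices next to it on the left and on the right, and put $I^*=I^-\cup I\cup I^+$. Then every solution of \eqref{weak} satisfies
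\[
E(I)\le C\sum_{j\in I^-\cup I^+}\big(E_j+r_jE_j^{3/2}\big)+C\big(\|\bh\|^2_{I^*}+Q(I^*)\big).
\]
\end{lem}

\begin{proof}
In each group $[2sn,\,2sn+n-1]$, $s\in\mathbb Z$, choose an index $k_s$ at which $E_j$ is smallest. Then $n<k_{s+1}-k_s<3n$. Let $s'$ label the last group lying entirely to the left of $I$, and $s''$ the first one lying entirely to the right. Put $k'=k_{s'}$ and $k''=k_{s''}$. Both are within distance $3n$ of $I$.

We add the inequalities \eqref{blockineq} for the blocks $[k_s,k_{s+1}]$, $s'\le s<s''$. For $s'<s<s''$, the group $s$ is covered by two of these blocks. At least $n/2$ of its indices avoid both exceptional sets, and each of them has $E_j\ge E_{k_s}$. These indices compensate the two terms $-\beta\frac n4E_{k_s}$. Moreover, blocks with $s$ of equal parity are disjoint, and test fields with disjoint supports are orthogonal. So the squared norms of $\bh$ on the blocks add up to at most $2\|\bh\|_{I^*}^2$. For $d\ge3n$ we obtain
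\begin{equation}\label{lower}
\sum_{j=k'}^{k''-1}(\nu Z_j+P_j)\ge\alpha E(I)-C(E_{k'}+E_{k''})-C\big(\|\bh\|^2_{I^*}+Q(I^*)\big).
\end{equation}

For an upper bound we use a smooth function $\xi$ with the following properties. It equals $1$ on $W_{[k',k''-1]}$, vanishes outside $W_{[k'-d_0,k''+d_0]}$ for some $d_0=d_0(L,\kappa)$, is constant near each hole, and satisfies $|\xi|+g|\nabla\xi|+g^2|\nabla^2\xi|\le c$. To construct it, take a function $\xi_0(x_1)$ which drops from $1$ to $0$ about $d_0/2$ slabs away on each side. By \eqref{holes}, there are cut-off functions $\chi_i$ equal to $1$ near $G_i$ and supported in disjoint neighbourhoods of the holes, of width $g(z_i)/c$. Then $\xi=\xi_0+\sum_i\chi_i\,(\xi_0(z_i)-\xi_0)$ has the required properties.

Put $d=3n+d_0+1$. Approximating $\psi$ by smooth stream functions, we see that $\nabla^\perp(\xi\psi)\in H(\Omega_R\cap W_{I^*})$. Take $\phi=\xi\psi$ in \eqref{stream}. For $k'\le j<k''$, the integral over $W_j$ is $\nu Z_j+P_j$. For all $j$, \eqref{poin} gives
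\[
\|\nabla^2\phi\|_{L^2(W_j)}\le cE_j^{1/2},\qquad\|\nabla\phi\|_{L^4(W_j)}\le c\,r_j^{1/2}E_j^{1/2}.
\]
So the integral over each remaining slab is at most $c(\nu+M)E_j+cr_jE_j^{3/2}$ in modulus. Hence
\[
\sum_{j=k'}^{k''-1}(\nu Z_j+P_j)\le C\sum_{j\in I^-\cup I^+}\big(E_j+r_jE_j^{3/2}\big)+c\,\|\bh\|_{I^*}E(I^*)^{1/2}.
\]
Together with \eqref{lower} and Young's inequality, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Define $\bh$ by
\[
\langle\bh,\bfeta\rangle=\langle\bff,\bfeta\rangle-\nu\int\nabla\bA:\nabla\bfeta\,dx+\int(\bA\cdot\nabla)\bfeta\cdot\bA\,dx .
\]
Then \eqref{weak} is the identity \eqref{ws} for $\bu=\bA+\bv$ in $\Omega_R$. By \eqref{adm} and the assumption on $\bff$,
\begin{equation}\label{hbound}
\|\bh\|_I^2\le CQ(I)\qquad\text{for all intervals }I\ni0 .
\end{equation}

\emph{Step 1: a bound independent of $R$.} Let $\bv$ solve \eqref{weak}, let $I_0\ni0$ be a finite interval, and let $K>0$. Since $E_j=0$ for large $|j|$, the quantity $E(I)-KQ(I)$ attains its maximum over the finite intervals $I\supset I_0$. A maximizing interval satisfies $E(I^\pm)\le KQ(I^\pm)$. Within each of $I^\pm$ the numbers $r_j$ are comparable, and $Q(I^*)\le CQ(I)$. So Lemma \ref{SV} and \eqref{hbound} give
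\[
E(I)\le C_1(K+K^{3/2})\,Q(I^-\cup I^+)+C_2Q(I),
\]
where $C_1,C_2$ do not depend on $K$, $I_0$ or $R$. Take $K=2C_2$. By \eqref{G} there is $j_*$ such that
\begin{equation}\label{ends}
C_1(K+K^{3/2})\,Q(I^-\cup I^+)\le C_2Q(I)
\end{equation}
for all $I\supset[-j_*,j_*]$. If $I_0\supset[-j_*,j_*]$, the maximum is therefore not positive, and
\begin{equation}\label{apriori}
E(I_0)\le KQ(I_0).
\end{equation}

\emph{Step 2: solvability in $\Omega_R$.} By the Riesz theorem, \eqref{weak} is an equation $\bv=\mathcal A\bv$ in $H(\Omega_R)$. The operator $\mathcal A$ is continuous and compact, because the embedding of $H(\Omega_R)$ into $L^4$ is compact (see \cite{Lad}). Let $\bv=\lambda\mathcal A\bv$ with $0\le\lambda\le1$. Then $\lambda\bv$ solves \eqref{weak} with $\lambda\bA$ and $\lambda^2\bh$ in place of $\bA$ and $\bh$. These data satisfy our hypotheses with the same constants. By Step 1, $\lambda\bv$ is bounded in $H(\Omega_R)$ independently of $\lambda$. The energy identity
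\[
\nu\|\nabla\bv\|_{L^2}^2=\lambda\langle\bh,\bv\rangle-\int(\lambda\bv\cdot\nabla)\bA\cdot\bv\,dx
\]
then bounds $\bv$ itself. By the Leray--Schauder theorem, \eqref{weak} has a solution $\bv_R$.

\emph{Step 3: passage to the limit.} By \eqref{apriori} and \eqref{poin}, for some sequence $R\to\infty$ the fields $\bv_R$ converge weakly in $W^{1,2}_{loc}(\R^2)$ and strongly in $L^4_{loc}(\R^2)$. The limit $\bv$ belongs to $H_{loc}(\Omega)$, and $\bu=\bA+\bv$ satisfies \eqref{ws}. Estimate \eqref{est} follows from \eqref{apriori} and \eqref{adm}. The statement on sector-like outlets follows from Remark \ref{sector}.

Under the additional assumptions of the theorem, $Q(I)$ is comparable to $|I|$. Then \eqref{hbound} holds for all intervals, and \eqref{ends} holds for all sufficiently long ones. So Step 1 gives \eqref{apriori} for every interval $I_0$ of a fixed large length, wherever it lies. This proves \eqref{uloc}.
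\end{proof}

\begin{remark}
The constant $\Lambda$ comes from a compactness argument. Hence we do not obtain an explicit dependence of $C$ in \eqref{est} on the data.
\end{remark}

\begin{remark}\label{open}
In a straight channel or a paraboloid, Theorem \ref{main} leaves open the case where large sources and sinks are so dense that (ii) fails. The identity \eqref{exact} for closed streamlines needs no smallness. The obstruction is the term $\Sigma(I)(E_k+E_l)$. It comes from streamlines which run along the outlet and pass the sources on one side and the sinks on the other. Lemma \ref{long}(a) makes their contribution negligible when the width changes quickly. We have no such estimate when the width is nearly constant.
\end{remark}

\end{document}
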